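# The smallest homogeneous mono-unstable polyhedron has between 10 and 14 vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a homogeneous convex polyhedron with exactly one unstable equilibrium has at least 10 vertices. We also construct one with 14 vertices and 14 faces. The previous bounds on the minimal number of vertices were 7 and 18.

## 1. Introduction

Let $P\subset\mathbb R^3$ be a convex polytope with nonempty interior, and let $c$ be its centroid for uniform density. A vertex $r$ is *unstable* if
$$\langle r'-r,\;r-c\rangle<0\quad\text{for every other vertex } r'.$$
A vertex farthest from $c$ is always unstable. We call $P$ *mono-unstable* if it has exactly one unstable vertex. Let $V^U$ and $F^U$ be the least numbers of vertices and of faces of a mono-unstable polytope.

The best previous bounds known to me are the following.

* Domokos, Kovács, Lángi, Regős and Varga [4] constructed examples with 18 vertices and 18 faces. Regős [7] gave integer coordinates for them.
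* Bozóki, Domokos, Papp and Regős [2] proved $V^U\ge7$, and hence $F^U\ge6$, using 5943 semidefinite programming certificates.

For the different problem with equal point masses at the vertices, the minima are 11 vertices and 8 faces [6].

We improve both homogeneous bounds.

**Theorem A.** *Every homogeneous mono-unstable convex polyhedron has at least 10 vertices.*

**Theorem B.** *There is a homogeneous mono-unstable convex polyhedron with 14 vertices and 14 faces. There is also one with $V$ vertices for every $V>14$.*

Since $V\le 2F-4$ for every 3-polytope, we obtain
$$10\le V^U\le14,\qquad 7\le F^U\le 14 .$$
The vertex numbers 10, 11, 12 and 13 remain undecided.

The shadowing tree of Section 2 comes from [1, 2], and Lemma 3 is the tetrahedral decomposition argument of [2]. The new ingredients for Theorem A are a closed-form estimate valid for every shadowing tree (Lemma 2) and a second centroid inequality (Lemma 4). The example for Theorem B uses the double spiral of Conway and Guy [3] (see also [5]), with three vertices lifted out of its plane.

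The proofs involve no computer enumeration. Their numerical inputs are integer arithmetic and trigonometric values at stated arguments, all of which can be checked on a calculator.

## 2. Estimates for the shadowing tree

In Sections 2–4 the centroid is the origin. Angles are in radians, with $1^\circ=\pi/180$.

Let $P$ be mono-unstable. For each vertex $r$ other than the unstable one, choose a *parent*: a vertex $r^+\ne r$ with $\langle r^+,r\rangle\ge|r|^2$. Then
$$|r|\le |r^+|\cos\angle(r,r^+),\qquad |r|<|r^+|. \tag{1}$$
So the vertices form a tree rooted at the unstable vertex. Write $T_z$ for the set consisting of $z$ and its descendants. The *branches* at $z$ are the sets $T_{z'}$, where $z'$ is a child of $z$.

For real $k>0$ and $\varphi\ge0$ put
$$E_k(\varphi)=\begin{cases}\cos^k(\varphi/k),&\varphi\le k\pi/2,\\ 0,&\text{otherwise.}\end{cases}$$
This is nonincreasing in $\varphi$. Concavity of $\log\cos$ gives
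$$E_k(\alpha)E_l(\beta)\le E_{k+l}(\alpha+\beta). \tag{2}$$
Taking $\beta=0$ shows that $E_k$ is nondecreasing in $k$. Set
$$\delta_1=0,\qquad \delta_2=\tfrac23,\qquad \delta_3=\tfrac{18}{13}.$$

**Lemma 1.** *Let $j\in\{1,2\}$, let $n\ge j+1$ be an integer, and put $k=n-\delta_j$ and $l=n-\delta_{j+1}$. Then*
$$\cos\varphi+jE_k(\varphi)\le (j+1)E_l(\varphi)\qquad(0\le\varphi\le\pi).$$

*Proof.* We have $k\ge2$, $k/2\le l\le k$, and
$$\frac{j+1}{l}\le 1+\frac jk. \tag{3}$$
Indeed, (3) is an equality when $n=j+1$. For $(j,n)=(2,4)$ it reads $39/34\le 8/5$. In all other cases its left side is less than 1.

Let $G(\varphi)=\cos\varphi+jE_k(\varphi)$. For $\varphi<\min(\pi,l\pi/2)$, the derivative of $G/E_l$ has the sign of
$$-\sin a+j\cos^{k-1}(\varphi/k)\sin b,\qquad a=\varphi-\frac\varphi l,\quad b=\frac\varphi l-\frac\varphi k .$$
Since $0\le b\le\varphi/k\le\pi/2$ and $k\geq2$, the second term is at most $j\cos b\sin b\le\sin jb$. By (3) we have $jb\le a$. Also $a+jb\le a+2b\le\varphi\le\pi$. Hence $\sin jb\le\sin a$.

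Thus $G/E_l$ is nonincreasing from its initial value $j+1$. If $l\pi/2<\pi$, continuity gives $G(l\pi/2)\le0$, and $G$ keeps decreasing up to $\pi$. ∎

Let $W$ be a nonempty finite set of unit vectors. Define
$$\varphi(r)=\min_{w\in W}\angle(r,w),\qquad f(r)=\max_{w\in W}\langle r,w\rangle=|r|\cos\varphi(r).$$

**Lemma 2.** *Let $S$ be a connected subtree with $n$ vertices, and let $z$ be its vertex nearest the root. If $A\subseteq S$ has $j\in\{1,2,3\}$ elements, then*
$$\sum_{r\in A}f(r)\le j\,|z|\,E_{n-\delta_j}(\varphi(z)).$$

*Proof.* We use induction on $n+j$.

Suppose $z\in A$. For $j=1$, use $\cos\varphi\le E_1(\varphi)\le E_n(\varphi)$. For $j>1$, apply the induction hypothesis to $A\setminus\{z\}$ and then Lemma 1.

Suppose $A$ lies in a single branch $T_{z'}$ at $z$, and let $\gamma=\angle(z,z')$. By induction, (1) and (2), the sum is at most
$$j|z|E_1(\gamma)E_{n-1-\delta_j}(\varphi(z'))\le j|z|E_{n-\delta_j}(\gamma+\varphi(z')).$$
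The claim follows because $\gamma+\varphi(z')\ge\varphi(z)$.

In the remaining case $z\notin A$ and $A$ meets several branches. Consider a branch containing $j'<j$ elements of $A$. Its intersection with $S$, together with $z$, has $n'\le n-(j-j')$ vertices. Since $\delta_j-\delta_{j'}\le j-j'$, we have $n'-\delta_{j'}\le n-\delta_j$. Apply the induction hypothesis to each such subtree and add. ∎

## 3. Two centroid inequalities

In this section $P$ is any convex 3-polytope with centroid $0$. Triangulate its boundary without adding vertices. For a boundary triangle $\Delta$, let $\sigma_\Delta$ be the sum of its three vertices. For $p\in P$ let $m_\Delta(p)=\operatorname{vol}\operatorname{conv}(p,\Delta)$. Decomposing $P$ into tetrahedra with apex $p$ gives
$$\sum_\Delta m_\Delta(p)\,(p+\sigma_\Delta)=0. \tag{4}$$
The first inequality follows at once.

**Lemma 3.** *For every $p\in P$ and every vector $w$, there are three distinct vertices whose inner products with $w$ have sum at least $-\langle p,w\rangle$.*

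The second inequality exploits a segment in $P$ instead of a single point.

**Lemma 4.** *Let $u,u'$ be orthonormal, with coordinates $x=\langle\cdot,u\rangle$ and $y=\langle\cdot,u'\rangle$. Suppose $P$ contains $u$ and $u+eu'$, where $e>0$. Let $0<\omega<\pi/2$, $K\geq0$ and $s\in\mathbb R$, and assume:*

* *the sum of $-x$ over any two distinct vertices is at most $s$;*
* *the sum of $f=-x\cos\omega+|y|\sin\omega$ over any three distinct vertices is at most $(1+K)\cos\omega$.*

*Then*
$$e\,(2-s)\le\frac{3K^2}{4\tan\omega}.$$

This $f$ has the form used in Lemma 2, with $W$ consisting of two unit vectors at angle $\pi-\omega$ from $u$.

*Proof.* Put $p=u+eu'$ and $\mu=\tan\omega$, and write $t_+=\max(t,0)$. Split $m_\Delta(p)$ as $(m_\Delta(p)-m_\Delta(u))_++\min(m_\Delta(p),m_\Delta(u))$. The $x$-coordinate of (4) then gives
$$\sum_\Delta\big(m_\Delta(p)-m_\Delta(u)\big)_+\big(1+x(\sigma_\Delta)\big)\le\sum_\Delta m_\Delta(u)\big(-1-x(\sigma_\Delta)\big)_+ . \tag{5}$$
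Let $Q$ be the orthogonal projection of $P$ along $u'$, and $|Q|$ its area.

*The left side of (5).* If $\nu_\Delta$ is the outer unit normal of $\Delta$, then
$$m_\Delta(p)-m_\Delta(u)=-\tfrac e3\operatorname{area}(\Delta)\langle\nu_\Delta,u'\rangle .$$
The projections of the triangles with $\langle\nu_\Delta,u'\rangle<0$ tile $Q$, and the projection preserves $x$. So the left side equals $\frac e3\int_Q(1+3x)$.

Cut $Q$ into triangles by joining $u\in Q$ to its edges. The endpoints of each edge are projections of distinct vertices of $P$. Hence the mean of $3x$ on each triangle is at least $1-s$. The left side of (5) is therefore at least $\frac e3(2-s)|Q|$.

*The right side of (5).* Let $C=\operatorname{conv}(u,\Delta)$ have positive volume, and let $\bar y$ be the mean of $|y|$ on $C$. Since $|y|$ is convex and $y(u)=0$, the sum of $|y|$ over the vertices of $\Delta$ is at least $4\bar y$. The second hypothesis thus gives $-1-x(\sigma_\Delta)\le K-4\mu\bar y$. Consequently
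$$m_\Delta(u)\big(-1-x(\sigma_\Delta)\big)_+\le\int_C(K-4\mu|y|)_+ .$$
Summing over $\Delta$, the right side of (5) is at most
$$\int_P(K-4\mu|y|)_+\le|Q|\int_{\mathbb R}(K-4\mu|t|)_+\,dt=|Q|\frac{K^2}{4\mu}.$$
Comparing the two estimates proves the lemma. ∎

## 4. Proof of Theorem A

Suppose that $P$ is mono-unstable and has at most nine vertices.

### 4.1. A vertex with small branches

**Lemma 5.** *Let $q$ be a vertex at which every branch has at most six vertices, and scale so that $|q|=1$. Then there are a vertex $h\notin T_q$ and a unit vector $w$ with*
$$\angle(w,q)\ge160^\circ,\qquad\langle h,w\rangle>0.213. \tag{6}$$

*Proof.* Suppose not. Measure depth in $T_q$ from $q$, and call a vertex of $T_q$ *deep* if its depth is at least 4.

**Case 1: there are at most two deep vertices.** Take $w=-q$ and $f=\langle\cdot,w\rangle$. By Lemma 2 and our supposition, every vertex of $P$ that is not deep has $f\le E_4(\pi)=1/4$.

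If all deep vertices have depth 4, each has $f\le E_5(\pi)<0.347$. Otherwise the deep vertices are one of depth 5 and its parent. Each of them has $f\le E_6(\pi)<0.422$, and their sum is at most $2E_{16/3}(\pi)<0.748$.

In either situation any three vertices have $f$-sum less than 1. This contradicts Lemma 3 at $q$.

**Case 2: there are at least three deep vertices.** A branch at $q$ that contains a deep vertex also contains three vertices that are not deep. Since $q$ has at most eight descendants, all deep vertices lie in one branch.

That branch has at most six vertices. So it consists of a path to a vertex $z$ of depth 3, together with three descendants of $z$. The other branches contain at most two vertices in total. Hence all vertices of $T_q\setminus T_z$ have depth at most 2.

Let $\alpha=\angle(q,z)$. By (1) and (2), $|z|\le E_3(\alpha)$. In a plane through $0,q,z$, rotate $q$ by $20^\circ$ towards $z$, and let $w$ be the negative of the resulting unit vector. Then
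$$\angle(q,w)=160^\circ,\qquad\angle(z,w)=180^\circ-|\alpha-20^\circ|.$$
Put $f=\langle\cdot,w\rangle$. Since $E_3(160^\circ)=0.21294\ldots$, every vertex outside $T_z$ has $f\le0.213$.

Apply Lemma 2 to the four-vertex tree $T_z$. If $\alpha\ge20^\circ$, then by (2) the sums of $f$ over one, two and three vertices of $T_z$ are at most
$$E_7(200^\circ)<0.41,\qquad 2E_{19/3}(200^\circ)<0.725,\qquad 3E_{73/13}(200^\circ)<0.938,$$
respectively. If $\alpha<20^\circ$, the same three numerical bounds hold, because
$$E_4(160^\circ)<0.35,\qquad 2E_4(160^\circ)<0.7,\qquad 3E_3(160^\circ)<0.64 .$$
So any three vertices of $P$ have $f$-sum at most $0.938$. But Lemma 3 at $q$ requires a sum of at least $\cos20^\circ>0.939$. ∎

### 4.2. Reduction to two configurations

Start at the root, and move to a child $z$ with $|T_z|\ge7$ for as long as one exists. We stop at a vertex $q$ to which Lemma 5 applies. Scale so that $|q|=1$.

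By that lemma $q$ is not the root. Hence $|T_q|\ge7$, and at most two vertices lie outside $T_q$. One of them is $p=q^+$. The other, if it exists, is either a child or the parent of $p$, so it has positive inner product with $p$. Put
$$R=|p|,\qquad\theta=\angle(p,q).$$
By (1), $R\cos\theta\ge1$.

Apply Lemma 3 at $p$ with $w=-p/R$. The vertices outside $T_q$ contribute negatively, and those in $T_q$ have norm at most 1. So $R\le3$ and $\theta<71^\circ$.

It follows that $\langle p,w\rangle\le3\cos89^\circ<0.213$ for every unit $w$ with $\angle(w,q)\ge160^\circ$. Thus the vertex $h$ in (6) is different from $p$. We conclude:

> The vertex set is $T_q\cup\{p,h\}$, with $|T_q|=7$. The vertex $h$ satisfies (6) and is either a child or the parent of $p$.

By Lemma 2, the $f$-sum over $j$ vertices of $T_q$ is at most $M_j(\varphi(q))$, where
$$M_1=E_7,\qquad M_2=2E_{19/3},\qquad M_3=3E_{73/13}.$$
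Their values at $\pi$, rounded to four decimals, are $0.4819$, $0.8867$ and $1.1850$. Since $(\log E_k)'=-\tan(\varphi/k)$, the ratios $M_{j+1}/M_j$ are nonincreasing, as are the $M_j$ themselves. Hence on $[0,\pi]$
$$M_1\le M_2,\qquad M_2+0.29\le M_3. \tag{7}$$
The same formula for the derivative shows that, for $165^\circ\le\gamma\le207^\circ$,
$$\theta\mapsto\cos\theta\,M_3(\gamma-\theta)\ \text{ is decreasing on }[32^\circ,71^\circ]. \tag{8}$$

We shall use $M_2(170^\circ)<0.972$ and the following bounds.

| $\varphi$ | $113^\circ$ | $119^\circ$ | $121^\circ$ | $127^\circ$ | $151^\circ$ | $156^\circ$ | $170^\circ$ |
|---|---|---|---|---|---|---|---|
| $M_3(\varphi)<$ | 2.107 | 2.025 | 1.998 | 1.915 | 1.578 | 1.510 | 1.317 |

The application of Lemma 3 with $w=-p/R$ now sharpens to
$$R\le M_3(180^\circ-\theta). \tag{9}$$
Since $R\cos\theta\ge1$ and $2.025\cos61^\circ<1$, (8) gives $\theta<61^\circ$.

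**An estimate for both configurations.** Suppose that $\theta>0$ and $-\langle h,q\rangle\le0.4$. Suppose also that $B\ge0$ satisfies $\langle h,w\rangle\le B$ for all unit $w$ with $\angle(w,q)=170^\circ$.

Since $\langle p,q\rangle\ge1$ and $0\in P$, the point $p/\langle p,q\rangle$ lies in $P$. It has the form $q+(\tan\theta)u'$ with $u'$ a unit vector orthogonal to $q$. Apply Lemma 4 with $u=q$, $e=\tan\theta$ and $\omega=10^\circ$.

The vertex $p$ contributes negatively to both sums in that lemma. So we may take $s=0.887$, and the $f$-sum over three vertices is at most $\max(1.317,\ 0.972+B)$. As $3/(4\cdot1.113\tan10^\circ)<3.83$, we obtain
$$\tan\theta\le3.83\,K^2,\qquad K=\frac{\max(1.317,\ 0.972+B)}{\cos10^\circ}-1 .$$
In particular,
$$\begin{aligned}
B=0.345&\ \Longrightarrow\ K<0.338\ \Longrightarrow\ \theta<24^\circ,\\
B=0.445&\ \Longrightarrow\ K<0.439\ \Longrightarrow\ \theta<42^\circ,\\
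B=0.529&\ \Longrightarrow\ K<0.525\ \Longrightarrow\ \theta<50^\circ.
\end{aligned} \tag{10}$$

### 4.3. The vertex $h$ is a child of $p$

Lemma 2 gives, for every unit vector $w$,
$$\langle h,w\rangle\le R\,E_2(\angle(p,w))=\tfrac R2\big(1+\cos\angle(p,w)\big). \tag{11}$$

If $\theta\le24^\circ$, then $R<1.51$ by (9). For $\angle(w,q)\ge160^\circ$, (11) then gives $\langle h,w\rangle\le0.755(1-\cos44^\circ)<0.212$. This contradicts (6), so $\theta>24^\circ$.

Next we show that
$$\theta<56^\circ,\qquad R<1.78. \tag{12}$$
For $\theta\le27^\circ$ this follows from (9). For $\theta>27^\circ$, rotate $p/R$ by $27^\circ$ towards $q$, and let $w$ be the negative of the result. Then $\langle p,w\rangle<0$, and $\langle h,w\rangle\le\frac32(1-\cos27^\circ)<0.17$. Lemma 3 at $p$, together with (7), gives
$$R\cos27^\circ\le M_3(207^\circ-\theta).$$
Since $R\cos\theta\ge1$ and $1.578\cos56^\circ<\cos27^\circ$, (8) forces $\theta<56^\circ$. Then $R\le1.578/\cos27^\circ<1.78$, which proves (12).

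By (11) and (12), $-\langle h,q\rangle\le0.89(1-\cos56^\circ)<0.4$. Moreover, in (10) we may use any
$$B\ge0.89\big(1-\cos(\theta+10^\circ)\big).$$
For $\theta$ in $[24^\circ,42^\circ]$, $[42^\circ,50^\circ]$ and $[50^\circ,56^\circ]$, this permits $B=0.345$, $0.445$ and $0.529$ respectively. In each case (10) gives a contradiction.

### 4.4. The vertex $h$ is the parent of $p$

Apply Lemma 3 at $h$ with $w=-h/|h|$. Both $h$ and $p$ contribute negatively, so $|h|\le3$. Hence $\beta=\angle(h,p)<71^\circ$ by (1). Since $3\cos86^\circ<0.213$, (6) forces
$$\theta+\beta\ge\angle(h,q)>74^\circ. \tag{13}$$
In particular $\beta>0$.

Apply Lemma 4 to the polytope $P/R$, with $u=p/R$, $e=\tan\beta$ and $\omega=15^\circ$. As before, the required point $u+eu'$ lies on the segment from $0$ to $h/R$.

The vertices $p/R$ and $h/R$ contribute negatively to both sums, because $\beta+15^\circ<90^\circ$. For the other vertices we use $1/R\le\cos\theta$. By (2),
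$$\cos\theta\,M_2(180^\circ-\theta)\le2E_{22/3}(180^\circ)=0.998\ldots,$$
so we may take $s=1$. Since $3/(4\tan15^\circ)<2.8$, we obtain
$$\tan\beta\le2.8K^2\quad\text{whenever } K\ge0\ \text{ and }\ (1+K)\cos15^\circ\ge\cos\theta\,M_3(165^\circ-\theta).$$

By (2), the last expression is always at most $3E_{86/13}(165^\circ)<1.570$. This gives the first row below. The other rows follow from (8) and the table of values of $M_3$.

| range of $\theta$ | admissible $K$ | conclusion |
|---|---|---|
| $[0^\circ,38^\circ]$ | 0.626 | $\beta<48^\circ$ |
| $[38^\circ,44^\circ]$ | 0.563 | $\beta<42^\circ$ |
| $[44^\circ,52^\circ]$ | 0.488 | $\beta<34^\circ$ |
| $[52^\circ,61^\circ]$ | 0.343 | $\beta<19^\circ$ |

In every row $\beta<48^\circ$, so (13) gives $\theta>26^\circ$.

In every row we also have $\angle(h,q)\le\theta+\beta<86^\circ$. Hence $\langle h,q\rangle>0$, and $\langle h,w\rangle\le3\cos84^\circ<0.345$ for every unit $w$ with $\angle(w,q)=170^\circ$. Now (10) gives $\theta<24^\circ$, a contradiction.

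Both configurations are impossible, and Theorem A follows. ∎

## 5. Proof of Theorem B

Consider the following points $v_i=(x_i,y_i,z_i)$.

| $i$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|---|
| $x_i$ | 400 | 244 | 136 | 34 | −70 | −141 | −183 | −182 |
| $y_i$ | 0 | 195 | 253 | 266 | 235 | 179 | 107 | 0 |
| $z_i$ | 0 | 0 | 0 | 0 | 0 | 0.663 | 0 | 0.970 |

For $1\le i\le6$ let $v_i'=(x_i,-y_i,z_i)$. Let $P$ be the convex hull of these 14 points.

**The faces.** Write $Z=1000z$. Substitution shows that each inequality below holds at all 14 points, with equality exactly at the points listed.

| face | inequality |
|---|---|
| $v_0v_1v_2v_3v_4v_6v_6'v_4'v_3'v_2'v_1'$ | $Z\ge0$ |
| $v_6v_6'v_7$ | $Z\le970(x+183)$ |
| $v_0v_1v_5v_7$ | $5x+4y+3Z\le2000$ |
| $v_1v_2v_5$ | $29x+54y+\frac{12029}{663}Z\le17606$ |
| $v_2v_3v_5$ | $13x+102y+\frac{11149}{663}Z\le27574$ |
| $v_3v_4v_5$ | $-31x+104y+\frac{3623}{663}Z\le26610$ |
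| $v_4v_5v_6$ | $-128x+113y-\frac{2760}{663}Z\le35515$ |
| $v_5v_6v_7$ | $13359(y-107)+1522Z\le46927(x+183)$ |

Adding the mirror images of the last six rows gives 14 faces. Each is a strictly convex polygon in the stated order, as its projection to the $xy$-plane shows. Every edge of a listed face belongs to exactly two listed faces, so the list is complete. Thus $P$ has 14 vertices, 26 edges and 14 faces.

**The centroid.** Decompose $P$ into tetrahedra with apex $v_0$ over the faces that do not contain $v_0$. For each tetrahedron, let $D$ be 6000 times its volume, and let $X$ be the sum of the $x$-coordinates of its four vertices.

| base | copies | $D$ | $X$ |
|---|---|---|---|
| $v_1v_2v_5$ | 2 | $663\cdot12012$ | 639 |
| $v_2v_3v_5$ | 2 | $663\cdot22374$ | 429 |
| $v_3v_4v_5$ | 2 | $663\cdot39010$ | 223 |
| $v_4v_5v_6$ | 2 | $663\cdot86715$ | 6 |
| $v_5v_6v_7$ | 2 | $86\,363\,562$ | −106 |
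| $v_6v_6'v_7$ | 1 | $121\,019\,140$ | −148 |

Summing with multiplicities, the centroid $c=(c_x,c_y,c_z)$ satisfies
$$c_x=\frac{\sum DX}{4\sum D}=-\frac{1\,089\,349\,180}{4\cdot506\,053\,450}\in(-1,0).$$
By symmetry $c_y=0$, and clearly $0<c_z<1$.

**The equilibria.** For $1\le i\le7$,
$$\langle v_{i-1}-v_i,\;v_i-c\rangle=d_i-c_x(x_{i-1}-x_i)+(z_{i-1}-z_i)(z_i-c_z), \tag{14}$$
where $d_i=(x_{i-1}-x_i)x_i+(y_{i-1}-y_i)y_i$. Direct calculation gives
$$(d_1,\dots,d_7)=(39,\,14,\,10,\,5,\,13,\,18,\,182).$$
The term $-c_x(x_{i-1}-x_i)$ is positive for $i\le6$ and equals $c_x>-1$ for $i=7$. The last term of (14) exceeds $-1$. So (14) is strictly positive for every $i$.

Hence none of $v_1,\dots,v_7$ is an equilibrium point, even a degenerate one. By symmetry the same holds for $v_1',\dots,v_6'$. A farthest vertex is unstable, so $v_0$ is the unique unstable vertex.

**More vertices.** Choose a point $r$ in the relative interior of a face, different from the orthogonal projection of $c$ to the plane of that face. Some vertex $r'$ of the face satisfies $\langle r'-r,r-c\rangle>0$.

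Add a new vertex just outside $P$, close to $r$. If it is close enough, all old vertices remain vertices. The centroid changes continuously, so all the strict inequalities persist, including the one for the new vertex. The new polytope is therefore mono-unstable. Repeating this step gives every $V>14$. ∎

## References

1. S. Bozóki, G. Domokos, F. Kovács, K. Regős, *Mono-unstable polyhedra with point masses have at least 8 vertices*, Int. J. Solids Struct. 234–235 (2022), 111276.
2. S. Bozóki, G. Domokos, D. Papp, K. Regős, *The smallest mono-unstable, homogeneous convex polyhedron has at least 7 vertices*, arXiv:2401.17906 (2024).
3. J. H. Conway, R. K. Guy, *Stability of polyhedra*, SIAM Review 11 (1969), 78–82.
4. G. Domokos, F. Kovács, Z. Lángi, K. Regős, P. T. Varga, *Balancing polyhedra*, Ars Math. Contemp. 19 (2020), 95–124.
5. G. Domokos, F. Kovács, *Conway's spiral and a discrete Gömböc with 21 point masses*, arXiv:2103.13727.
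6. D. Papp, K. Regős, G. Domokos, S. Bozóki, *The smallest mono-unstable convex polyhedron with point masses has 8 faces and 11 vertices*, arXiv:2302.04252 (2023).
7. K. Regős, *Homogeneous, monostatic lattice polyhedra, or the magic pyramid with 17 sides*, Építés–Építészettudomány 53 (2025), 203–217.
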